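\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\invt}{\mathsf{inv_3}}
\newcommand{\monot}{\mathsf{monot}}
\newcommand{\stLD}{\mathsf{stLD}}

\title{An Entringer recurrence for the Delta conjecture at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert series in the valley Delta conjecture is a $q,t$-count of decorated
labelled Dyck paths. Corteel, Josuat-Verg\`es and Vanden Wyngaerd showed that at
$q=-1$ it becomes a count of permutations by $3$-inversions and by double ascents
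and descents. We give a short, self-contained proof of their theorem: both sides
satisfy one three-term recurrence, which deforms Entringer's recurrence for the
Euler numbers. The proof needs neither schedule numbers nor generating trees.
\end{abstract}

\tableofcontents

\section{Introduction}

The shuffle theorem of Carlsson and Mellit~\cite{CM} expands the symmetric
function $\nabla e_n$ as a sum over labelled Dyck paths. Haglund, Remmel and
Wilson~\cite{HRW} proposed an extension to paths with decorated valleys, known as
the \emph{valley Delta conjecture}. On Hilbert series it reads
\begin{equation}\label{eq:delta}
  \langle \Delta'_{e_{n-k-1}}e_n,h_1^n\rangle
  =\sum_{P\in\stLD(n)^{\bullet k}}q^{\dinv(P)}t^{\area(P)}.
\end{equation}
A proof of the conjecture is given in a recent preprint of Bai, Gu, Lin, Qiu and
Zhang~\cite{BGLQZ}.

Corteel, Josuat-Verg\`es and Vanden Wyngaerd evaluated the right-hand side
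of~\eqref{eq:delta} at $q=-1$. The purpose of this note is to give a simpler proof
of their result. The notation is explained in Sections~\ref{sec:paths}
and~\ref{sec:perms}.

\begin{thm}[\cite{CJV}]\label{thm:main}
For every $n\geq1$,
\[
  \sum_{k=0}^{n-1}z^k\sum_{P\in\stLD(n)^{\bullet k}}(-1)^{\dinv(P)}t^{\area(P)}
  =\sum_{\sigma\in\mathfrak S_n}t^{\invt(\sigma)}z^{\monot(\sigma)}.
\]
\end{thm}

At $z=0$ only the alternating permutations remain on the right, so one obtains a
$t$-analogue of the Euler number $E_n$.

The proof in~\cite{CJV} starts from the schedule formula of Haglund and
Sergel~\cite{HS}, which extends work of Hicks~\cite{Hicks}. An analysis of cyclic
runs shows that only diagonal words of schedule $1^n$ contribute, and that each
permutation has exactly one decoration with this schedule. Two generating trees
are then built and matched. The sequel on square paths by Corteel, Lazar and
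Vanden Wyngaerd~\cite{CLV} also rests on schedules.

We show instead that each side of Theorem~\ref{thm:main} equals
$\sum_{i+j=n-1}F(i,j)$, where the polynomials $F(i,j)$, for $i,j\geq0$, are
defined by $F(0,0)=1$, $F(i,0)=0$ for $i>0$, and
\begin{equation}\label{eq:F}
  F(i,j+1)=z\,F(i,j)+t\,F(i+1,j)+t^{j+1}F(j,i).
\end{equation}
These conditions determine $F$, by induction on the sum of its arguments and then
on its second argument. At $z=0$ and $t=1$, this is Entringer's
recurrence~\cite{Ent}; see also~\cite[Section~2]{Stanley}.

On each side we look at a single letter, and either delete it or move it by one
unit. For paths this letter is the largest label (Section~\ref{sec:rec}), and for
permutations it is the last letter (Section~\ref{sec:perms}). No outside result is
used.

Several ingredients have precedents. Inserting one row into a path is the basic
step behind the schedule formulas~\cite{Hicks,HS}. A cyclic shift of the labels is
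applied to diagonal words in~\cite{CJV}, where the parameter $i+1$ also occurs, as
the ``structural attribute''; here we shift the paths themselves. The ranks that
we use to do so are familiar from the affine permutation model of parking
functions~\cite{GMV1}. Recursions on binary words resembling
Proposition~\ref{prop:B} arise from link homology~\cite{EH,GMV2}; compare in
particular the relation $L_{v0}=L_{1v}+qL_{0v}$ conjectured by Bergeron and
recorded in~\cite{Wilson}. Finally, the exchange of two consecutive values in
Section~\ref{sec:perms} is the classical argument for Entringer's recurrence.

\section{Valley-decorated labelled Dyck paths}\label{sec:paths}

This section recalls the objects in~\eqref{eq:delta}. We describe a Dyck path by
its area word $a$: the letter $a_i$ counts the whole squares between the $i$-th
north step and the main diagonal. The label of that step is $w_i$.

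\begin{defi}
A \emph{standardly labelled Dyck path} of size $n\geq1$ is a sequence of
\emph{rows} $(a_1,w_1),\dots,(a_n,w_n)$, where $w\in\mathfrak S_n$, the $a_i$ are
nonnegative integers, $a_1=0$, and for all $i\geq2$
\begin{equation}\label{eq:follow}
  a_i\leq a_{i-1},\qquad\text{or}\qquad a_i=a_{i-1}+1\text{ and }w_i>w_{i-1}.
\end{equation}
Row $i\geq2$ is a \emph{contractible valley} if $a_i<a_{i-1}$, or if
$a_i=a_{i-1}$ and $w_i>w_{i-1}$. An element of $\stLD(n)^{\bullet k}$ is such a
sequence in which $k$ contractible valleys are \emph{decorated}. From now on, a
\emph{path} is an element of $\stLD(n)^{\bullet k}$ for some $n$ and some
$0\leq k\leq n-1$.
\end{defi}

\begin{defi}
Let $P\in\stLD(n)^{\bullet k}$. A pair $i<j$ is a \emph{diagonal inversion} if row
$i$ is undecorated and
\[
  a_i=a_j\text{ and }w_i<w_j,\qquad\text{or}\qquad a_i=a_j+1\text{ and }w_i>w_j.
\]
Let $\dinv(P)$ be the number of diagonal inversions minus $k$, and let
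$\area(P)=\sum_i a_i$. The \emph{weight} of $P$ is $q^{\dinv(P)}t^{\area(P)}z^k$.
\end{defi}

We will sort paths according to their undecorated rows on the main diagonal.

\begin{defi}
A \emph{touch} is an undecorated row with $a_i=0$. The first row is always a
touch. The \emph{type} of a path of size $n$ is the binary word $v_1\cdots v_n$ in
which $v_s=1$ if and only if $s$ is the label of a touch. The \emph{lead} of the
path is the number of touches whose label exceeds $w_1$.

Write $|v|$ for the number of ones in a binary word $v$. For $0\leq\ell<|v|$, let
$A_\ell(v)$ be the total weight of the paths of type $v$ and lead $\ell$.
\end{defi}

\begin{example}\label{ex:path}
The path $(0,2),(1,4),(0,1)^\bullet,(0,3)$, whose third row is decorated, has
diagonal inversions $1<4$, $2<3$ and $2<4$. Its weight is $q^2tz$, its type is
$0110$ and its lead is $1$.
\end{example}

\section{A recursion for paths}\label{sec:rec}

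We write $[m]_q=1+q+\dots+q^{m-1}$, with $[0]_q=0$.

\subsection{Insertion and rotation}

The label $n$ of a path of size $n$ either lies on the main diagonal or does not.
There is one lemma for each case.

\begin{lemma}\label{lem:insert}
Let $n\geq2$. The paths of size $n$ containing the row $(0,n)$ are obtained, once
each, by inserting this row into a path of size $n-1$, just before a touch or at
the end. The new row may be left undecorated, and it may be decorated unless it
comes first. If $p$ touches precede it, the weight is multiplied by $q^p$ when it
is undecorated, and by $zq^{p-1}$ when it is decorated.
\end{lemma}

\begin{proof}
By~\eqref{eq:follow}, the row $(0,n)$ may follow any row, and it is then a
contractible valley. A row $(a,w)$ may follow $(0,n)$ if and only if $a=0$, and it
is then not a contractible valley. So the rows allowed directly after $(0,n)$ are
exactly the touches. Since a touch may follow any row, or come first, deleting
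$(0,n)$ always leaves a path. This proves the description.

The new row has no area and forms no diagonal inversion with a later row. It forms
one with an earlier row exactly when that row is a touch. A decoration lowers
$\dinv$ by one.
\end{proof}

To \emph{rotate} a path of size $n$, replace each row $(a,w)$ with $w<n$ by
$(a,w+1)$, and replace the row $(a,n)$ by $(a-1,1)$. The order of the rows and the
decorations are kept.

\begin{lemma}\label{lem:rotate}
Rotation is a bijection from the paths of size $n$ not containing $(0,n)$ to the
paths of size $n$ with $w_1\neq1$. It divides the weight by $t$.
\end{lemma}

\begin{proof}
Give row $i$ the \emph{rank} $r_i=na_i-w_i$. Since the labels are distinct and
differ by less than $n$,
\begin{itemize}
  \item condition~\eqref{eq:follow} says that $r_i-r_{i-1}<n$;
  \item row $i\geq2$ is a contractible valley if and only if $r_i-r_{i-1}<0$;
  \item a pair $i<j$ with row $i$ undecorated is a diagonal inversion if and only
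        if $0<r_i-r_j<n$.
\end{itemize}
Rotation lowers every rank by $1$, so it preserves these three conditions, as does
the inverse substitution. It lowers the area by $1$. The remaining requirements
are $a_1=0$ and $a_i\geq0$. They allow us to lower the row labelled $n$ exactly
when it is not $(0,n)$, and to raise the row labelled $1$ exactly when it is not
the first row.
\end{proof}

\begin{example}
The path of Example~\ref{ex:path} rotates to $(0,3),(0,1),(0,2)^\bullet,(0,4)$, of
weight $q^2z$. Two touches precede $(0,4)$, and deleting this row leaves a path of
weight $z$.
\end{example}

\subsection{Binary words}

Set $B(v)=A_0(v)$ if $|v|\geq1$, and $B(v)=0$ if $|v|=0$. Thus $B(1)=1$.
Inductions on words will be on the length, and then on the number of trailing
zeros. If $|v|\geq1$, the words $v$, $0v$ and $1v$ all come before $v0$ in this
order.

\begin{prop}\label{prop:B}
Let $v$ be a nonempty binary word and $m=|v|$. The paths of type $v$ have total
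weight $[m]_qB(v)$, and
\begin{align}
  B(v1)&=[m]_q\,B(v),\label{eq:B1}\\
  B(v0)&=z\,[m]_q\,B(v)+t\,B(0v)+t\,B(1v)\qquad\text{if }m\geq1.\label{eq:B0}
\end{align}
\end{prop}

\begin{proof}
Let $v$ have length $n-1$. We first show that
\begin{align}
  A_0(v1)&=A_0(v)+\dots+A_{m-1}(v),\label{eq:A1}\\
  A_{\ell+1}(v1)&=q\,[m]_q\,A_\ell(v)&&(0\leq\ell<m),\label{eq:A2}\\
  A_\ell(v0)&=z\,[m]_q\,A_\ell(v)+t\,A_\ell(0v)+t\,A_\ell(1v)&&(0\leq\ell<m).
  \label{eq:A3}
\end{align}
By Lemma~\ref{lem:insert}, the paths of type $v1$ come from those of type $v$ by
inserting an undecorated row $(0,n)$, with $p\in\{0,\dots,m\}$. If $p=0$, the new
row is first and the lead becomes $0$. Otherwise the lead increases by one. This
gives~\eqref{eq:A1} and~\eqref{eq:A2}.

If a path of type $v0$ contains $(0,n)$, then this row is decorated. It was
inserted with $p\in\{1,\dots,m\}$, which does not change the lead. This gives the
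first term of~\eqref{eq:A3}. A path not containing $(0,n)$ can be rotated. This
adds $1$ to the labels of its touches and may create one more touch, labelled $1$.
So the lead is preserved, and the path has type $v0$ if and only if its image has
type $0v$ or $1v$. Every path of type $0v$ or $1v$ and lead $\ell<m$ is an image,
since $w_1=1$ would force the lead to be $m$. Lemma~\ref{lem:rotate} thus gives
the other two terms.

It follows by induction that
\[
  A_\ell(u)=q^\ell B(u)\qquad\text{for every word $u$ and all }0\leq\ell<|u|.
\]
Indeed, there is nothing to prove if $|u|\leq1$. For $u=v1$, equations
\eqref{eq:A1} and~\eqref{eq:A2} become $A_0(u)=[m]_qB(v)$ and
$A_{\ell+1}(u)=q^{\ell+1}[m]_qB(v)$. For $u=v0$, the right-hand side
of~\eqref{eq:A3} becomes $q^\ell$ times that of~\eqref{eq:B0}. This completes the
induction and proves \eqref{eq:B1} and~\eqref{eq:B0}. Summing over $\ell$ gives
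the total weight.
\end{proof}

\subsection{The specialization \texorpdfstring{$q=-1$}{q=-1}}

\begin{prop}\label{prop:paths}
At $q=-1$, we have $B(0^i10^j)=F(i,j)$, and the paths of size $n$ have total
weight $\sum_{i+j=n-1}F(i,j)$.
\end{prop}

\begin{proof}
We now have $[2]_q=0$. We claim that $B(u)=0$ whenever $|u|\geq3$. If $u=v1$, then
in~\eqref{eq:B1} either $m=2$, or $B(v)=0$ by induction. If $u=v0$, all three
terms of~\eqref{eq:B0} vanish by induction. This proves the claim. Hence the total
weight $[\,|u|\,]_qB(u)$ of a type $u$ is zero unless $|u|=1$, and it remains to
compute $B(0^i10^j)$.

We have $B(1)=1$, and $B(0^i1)=0$ for $i>0$ by~\eqref{eq:B1}. By~\eqref{eq:B0},
\[
  B(0^i10^{j+1})=z\,B(0^i10^j)+t\,B(0^{i+1}10^j)+t\,B(10^i10^j).
\]
When $|v|=2$, the claim reduces~\eqref{eq:B0} to $B(v0)=t\,B(0v)$. Applying this
$j$ times, and then~\eqref{eq:B1}, we get
\[
  B(10^i10^j)=t^jB(0^j10^i1)=t^jB(0^j10^i).
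\]
So the polynomials $B(0^i10^j)$ satisfy~\eqref{eq:F} and its initial conditions.
\end{proof}

\section{Permutations}\label{sec:perms}

For $\sigma\in\mathfrak S_n$ we put $\sigma_0=0$. The \emph{letters} of $\sigma$
are $\sigma_1,\dots,\sigma_n$ only.

\begin{defi}[\cite{CJV}]
A position $s\in\{2,\dots,n\}$ is \emph{monotone} if
$\sigma_{s-2},\sigma_{s-1},\sigma_s$ is increasing or decreasing (a double ascent
or a double descent). Otherwise it is a \emph{turn} (a peak or a valley). A pair
$(h,s)$ with $1\leq h<s\leq n$ is a \emph{$3$-inversion} if
\begin{itemize}
  \item $s$ is monotone and $\sigma_h$ lies strictly between $\sigma_{s-1}$ and
        $\sigma_s$; or
  \item $\sigma_{s-2}<\sigma_{s-1}>\sigma_s$ and $\sigma_h>\sigma_s$; or
  \item $\sigma_{s-2}>\sigma_{s-1}<\sigma_s$ and $\sigma_h<\sigma_s$.
\end{itemize}
Let $\monot(\sigma)$ count the monotone positions and $\invt(\sigma)$ the
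$3$-inversions. The \emph{weight} of $\sigma$ is
$t^{\invt(\sigma)}z^{\monot(\sigma)}$.
\end{defi}

\begin{defi}
A letter $\sigma_h$ with $h<n$ is \emph{behind} if $\sigma_h-\sigma_n$ has the
same sign as $\sigma_{n-1}-\sigma_n$, and \emph{ahead} otherwise. Let $G(i,j)$ be
the total weight of the permutations in $\mathfrak S_{i+j+1}$ with $i$ letters
ahead and $j$ letters behind.
\end{defi}

Note that if $n$ is a turn, then $(h,n)$ is a $3$-inversion exactly when
$\sigma_h$ is behind.

\begin{prop}\label{prop:perms}
For all $i,j\geq0$, we have $G(i,j)=F(i,j)$.
\end{prop}

\begin{proof}
Clearly $G(0,0)=1$. For $i>0$ we have $G(i,0)=0$, because the next-to-last letter
is always behind. Now let $\sigma$ be counted by $G(i,j+1)$, so that it has size
$n=i+j+2$. Among the letters behind, let $\sigma_h$ be the closest in value to
$\sigma_n$. Then $\sigma_h=\sigma_n\pm1$.

Suppose that $h\neq n-1$, and exchange $\sigma_h$ with $\sigma_n$. As these values
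are consecutive, the only comparison that changes is the one between positions $h$
and $n$. So the monotone positions stay the same, and the letter in position $h$
is now ahead. The pair $(h,n)$ was a $3$-inversion, whether $n$ is monotone or a
turn, and it no longer is one. No other pair is affected. We obtain each
permutation counted by $G(i+1,j)$ exactly once, since the inverse map exchanges
the last letter with the closest letter ahead. This case contributes
$t\,G(i+1,j)$.

Suppose that $h=n-1$. Delete $\sigma_n$, and let $\tau\in\mathfrak S_{n-1}$ have
the relative order of the remaining letters. Each $\tau\in\mathfrak S_{n-1}$ has
exactly two extensions whose last two letters are consecutive values. Position $n$
is monotone in one of them and is a turn in the other.
\begin{itemize}
  \item If $n$ is monotone, no $3$-inversion ends at $n$, and $\tau$ has $i$
        letters ahead and $j$ behind. This contributes $z\,G(i,j)$.
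  \item If $n$ is a turn, exactly $j+1$ of the $3$-inversions end at $n$. The last
        steps of $\tau$ and $\sigma$ go in opposite directions, so $\tau$ has $j$
        letters ahead and $i$ behind. This contributes $t^{j+1}G(j,i)$.
\end{itemize}
Adding the three contributions shows that $G$ satisfies~\eqref{eq:F}.
\end{proof}

\begin{example}
The permutation $2413$ has weight $t^4z$, with $4$ ahead and $1,2$ behind. The
exchange gives $3412$, of weight $t^3z$. The closest letter behind is now the
next-to-last one, and deletion gives $231$, of weight $t^2z$.
\end{example}

\section{Conclusion and future directions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left-hand side equals $\sum_{i+j=n-1}F(i,j)$ by Proposition~\ref{prop:paths},
and so does the right-hand side by Proposition~\ref{prop:perms}.
\end{proof}

For instance, \eqref{eq:F} gives $F(0,1)=z+t$, then $F(1,1)=t(z+t)$ and
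$F(0,2)=(z+t)(z+t^2)$. For $n=3$ both sides are therefore
$z^2+(2t+t^2)z+t^2+t^3$.

Proposition~\ref{prop:B} holds for arbitrary $q$. If $q$ is a primitive $d$-th
root of unity with $d\geq2$, the argument of Proposition~\ref{prop:paths} shows
that $B(u)=0$ for $|u|>d$, so that only types with fewer than $d$ ones contribute.
One may ask whether the resulting sums also have a model in terms of permutations
when $d\geq3$.

\end{document}
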